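\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=1.25in,top=1in,right=1.25in,bottom=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\diff}{Diff}
\DeclareMathOperator{\emb}{emb}
\DeclareMathOperator{\Top}{Top}
\DeclareMathOperator{\sw}{SW}
\DeclareMathOperator{\lk}{lk}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cs}{\mathbin{\#}}
\newcommand{\sss}{S^2\times S^2}
\newcommand{\cptwo}{\mathbb{C}P^2}
\newcommand{\cptwobar}{\overline{\mathbb{C}P}{}^2}
\newcommand{\calS}{\mathcal S}
\newcommand{\calE}{\mathcal E}
\newcommand{\calD}{\mathcal D}

\begin{document}

\title{Exotic families of embeddings from commuting diffeomorphisms}
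\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Auckly and Ruberman found spheres of embeddings of certain $3$-manifolds in $4$-manifolds that are topologically trivial but span summands of large rank in the homology of the smooth embedding space. We give a simpler proof, which applies to every closed oriented $3$-manifold. The spheres are replaced by homologous tori, so that no inductive gluing theorem is needed, and they are detected by stretching the metric along the embedded $3$-manifold. We also give a short proof of the same authors' theorem on homology spheres in $S^4$.
\end{abstract}
\maketitle

\section{Introduction}

Since Ruberman's work on diffeomorphisms~\cite{R1}, gauge theory for families has been a principal tool for separating smooth from topological isotopy in dimension four. Auckly and Ruberman~\cite{AR1} proved two theorems about this distinction for embedded $3$-manifolds, and the purpose of this paper is to simplify the proofs. The first theorem concerns individual embeddings, and will take only a few lines.

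\begin{theorem}[{\cite[Theorem 1.1]{AR1}}]\label{T:A}
There are infinitely many homology $3$-spheres $Y$, each with a compact $4$-manifold $P$ and smooth embeddings $j_p\colon Y\to S^4$ for $p\geq1$, such that
\begin{enumerate}
\item the two sides of each $j_p(Y)$ are diffeomorphic to $P$ and $-P$;
\item the $j_p$ are all topologically ambient isotopic;
\item if a diffeomorphism $\psi$ of $S^4$ satisfies $\psi j_p=j_q$, then $p=q$.
\end{enumerate}
\end{theorem}

Our real subject is their main theorem, which concerns families. Write $\emb(Y,Z)$ for the space of smooth embeddings and $\emb^{\Top}(Y,Z)$ for the space of locally flat ones. We prove the theorem in the following form.

\begin{theorem}\label{T:B}
Let $Y$ be a closed oriented $3$-manifold and let $k\geq0$. There is a closed, smooth, simply connected $4$-manifold $Z$ with the following property. For each $j$ with $0\leq j\leq k$ and $j\equiv k\pmod 2$, there are an embedding $\iota\colon Y\to Z$ and classes $J^{j+1}_p\in\pi_{j+1}(\emb(Y,Z),\iota)$, $p\geq1$, such that
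\begin{enumerate}
\item each $J_p^{j+1}$ is trivial in $\pi_{j+1}(\emb^{\Top}(Y,Z))$;
\item each $J_p^{j+1}$ is trivial in $\pi_{j+1}(\emb(Y,Z\cs\sss))$;
\item for every $r$, the Hurewicz images of $J_1^{j+1},\dots,J_r^{j+1}$ generate a rank $r$ summand of $H_{j+1}(\emb(Y,Z))$, and hence of
\[
\ker\left[H_{j+1}(\emb(Y,Z))\to H_{j+1}(\emb^{\Top}(Y,Z))\right].
\]
\end{enumerate}
\end{theorem}

This contains \cite[Theorem 1.3]{AR1}. There $Y$ is required to embed in a blown-up $K3$ surface away from a fiber, $Z$ may depend on $r$, and (1) and (2) are asserted only for homology spheres.

The proof in~\cite{AR1} builds spheres of diffeomorphisms as iterated commutators and computes their invariants by induction on dimension. The inductive step is a gluing theorem for families of instantons, quoted from a companion paper. A Seiberg--Witten counterpart of that gluing theorem is proved in~\cite{AR2}, which also obtains summands of infinite rank for $Y=S^3$ and $S^1\times S^2$. To reach embeddings of $Y$, the spheres are fiber summed with a separate collection of exotic embeddings. The resulting families are cut along $Y$, capped off, and distinguished by characteristic classes.

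We keep the commutators and replace the rest by two observations. First, the commutator sphere is homologous to a torus, and that torus is the clutching function of the flat bundle defined by diffeomorphisms with disjoint supports. The invariant of such a bundle is multilinear in the diffeomorphisms. It can therefore be read off from the older wall-crossing formula for connected sums, with no induction, and the answer is exactly $\pm1$. Second, one can simply let the spheres act on a single embedding of $Y$. If this embedding is in a suitable homological position, then stretching the metric along it removes all solutions of the Seiberg--Witten equations, and so the invariant descends from the diffeomorphism group to the embedding space. This step uses only standard compactness and transversality. Nothing is capped off, which is why the hypothesis on $Y$ disappears.

\begin{remark}
Several ingredients are borrowed. The basic diffeomorphism and the device of summing over an orbit of $\mathrm{spin}^c$ structures are Ruberman's~\cite{R1,R2}. The commutator spheres and their contractions are due to Auckly and Ruberman~\cite{AR1,AR2}. Invariants of commuting diffeomorphisms were defined by Konno~\cite{K1}, who also noted that they can be summed over orbits; see~\cite{KL} for related torus families. Stretching along varying submanifolds was used by Konno~\cite{K2} and Baraglia~\cite{Bar} in the case of surfaces. The closest antecedent of our second observation is the work of Iida, Konno, Mukherjee and Taniguchi~\cite{IKMT}, who detect exotic pairs of embeddings by applying an exotic diffeomorphism to a $3$-manifold and invoking a vanishing theorem.
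\end{remark}

\noindent
{\bf Conventions:} Manifolds are smooth and oriented, and $Y$ is closed and non-empty. On a simply connected $4$-manifold we name a $\mathrm{spin}^c$ structure by its first Chern class, and we suppress Poincar\'e duality. We write $[x,y]=xyx^{-1}y^{-1}$ and $\T^n=\R^n/\Z^n$. The identity component of $\diff(Z)$ is $\diff_0(Z)$. A family of embeddings is stabilized by forming the connected sum in a ball that all its members miss.

\section{Homology spheres in \texorpdfstring{$S^4$}{S4}}

We use the examples of~\cite{AR1}, but need no information about their mapping class groups. Gompf~\cite{G3} constructed compact contractible manifolds $P$, with diffeomorphisms $\tau$ of $Y=\partial P$, such that no non-zero power of $\tau$ extends to a diffeomorphism of $P$. Tange~\cite{Tan} showed that $P\cup_{\tau^p}-P\cong S^4$ for all $p$. The boundaries that occur include the $1/2n$ surgeries, $n\geq1$, on the sum of the stevedore knot and its mirror, and these have distinct Casson invariants.

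\begin{proof}[Proof of Theorem~\ref{T:A}]
Tange's theorem gives embeddings $\kappa_p^\pm\colon\pm P\to S^4$ onto the two sides of an embedding $j_p$ of $Y$, with $j_p=\kappa_p^+|_Y=\kappa_p^-\tau^p$. This is (1). By Freedman~\cite{Fre}, $\tau^{q-p}$ extends to a homeomorphism of $P$. Using this on the negative side and the identity on the positive side, we get an orientation-preserving homeomorphism of $S^4$ carrying $j_p$ to $j_q$. It is isotopic to the identity~\cite{Per,Qui}, which gives (2).

Suppose that $\psi j_p=j_q$. If $\psi$ took the positive side to the negative side, then $(\kappa_q^-)^{-1}\psi\kappa_p^+$ would extend $\tau^q$, which is impossible as $q\geq1$. So $\psi$ respects the sides. Then $(\kappa_q^-)^{-1}\psi\kappa_p^-$ extends $\tau^{q-p}$, and $p=q$.
\end{proof}

\section{Stabilization and commutators}\label{S:stab}

\subsection{A diffeomorphism of a stabilized nucleus}
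Let $N=(\sss)\cs\cptwobar\cong\cptwo\cs2\cptwobar$. Write $a,b$ for the classes of the two factors of $\sss$, and $e$ for the class of the exceptional sphere $E$. Tubing $E$ to the first factor gives a sphere $S$ of square $-1$ in the class $e+a$.

An oriented sphere $\Sigma$ of square $-1$ has a punctured $\cptwobar$ as a neighborhood. Complex conjugation, deformed once and for all to be the identity near the puncture, defines a reflection $\rho_\Sigma$ supported there. It acts on homology by $x\mapsto x+2(x\cdot\Sigma)\Sigma$. Since $\diff^+(S^2)$ and $\mathrm{Map}(S^2,SO(2))$ are connected, isotopic spheres have isotopic reflections. We set $f=\rho_S\rho_E$, and regard it as a diffeomorphism of any manifold with a summand $N$. It preserves homology orientations, as does any reflection in a negative class, and
\begin{equation}\label{E:f}
f_*a=a,\qquad f_*e=e+2a.
\end{equation}

Let $C$ be the nucleus of the $K3$ surface $E(2)$, that is, a neighborhood of a cusp fiber and a section. It is simply connected, its intersection form is hyperbolic, and its boundary is a homology sphere. Let $C(p)$ be the result of a log transform of multiplicity $2p+1$ on a regular fiber, so that $C(0)=C$. Then $C(p)$ is simply connected, and the class $u$ of its multiple fiber is primitive and of square zero~\cite{G1}. When $p=0$, the class $u$ is that of the fiber.

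\begin{proposition}\label{P:alpha}
For each $p\geq 1$ there is a diffeomorphism $\varphi_p\colon C(p)\cs N\to C\cs N$ that is the identity near the boundary and preserves $u,a,b,e$, for which
\[
\alpha(p)=(\varphi_pf\varphi_p^{-1})f^{-1}
\]
is isotopic to the identity rel boundary, both topologically in $C\cs N$ and smoothly in $(C\cs N)\cs\sss$. The last sum is formed near the boundary.
\end{proposition}

\begin{proof}
We begin with a familiar argument~\cite{G2,BS}. Write a neighborhood of the fiber as $S^1\times(S^1\times D^2)$, where the second circle is a vanishing cycle. The log transform is $S^1$ times the $(2p+1)$-framed surgery on the core of the solid torus. Taking $S^1$ times the trace of that surgery gives a cobordism rel boundary from $C$ to $C(p)$, with one $2$-handle and one $3$-handle. Its middle level comes from either end by surgery on a circle, so it is the sum of either end with an $S^2$-bundle over $S^2$. In $C$ the circle bounds a vanishing disk, which induces the framing $-1$. Framings of a circle in a $4$-manifold matter only mod $2$, so the middle level is $C\cs\sss$. This is spin, so the middle level is also $C(p)\cs\sss$, and the form of $C(p)$ is hyperbolic.

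By Wall~\cite[Theorem 2]{Wall}, every isometry of $H_2(C\cs\sss)$ is induced by a diffeomorphism rel boundary. (Wall's diffeomorphisms are supported in the interior, and his argument applies unchanged when the boundary is a homology sphere.) We can therefore choose a diffeomorphism $C(p)\cs\sss\to C\cs\sss$ that is the identity on a collar and preserves $u,a,b$. Blowing up a point of the collar gives $\varphi_p$.

Now $\alpha(p)$ acts trivially on homology. For a simply connected $4$-manifold bounded by a homology sphere, this implies that it is topologically isotopic to the identity rel boundary; see \cite[Corollary C]{OP}, which builds on~\cite{Per,Qui,GGHKP}.

Since $\varphi_p$ is the identity near $E$, we have $\alpha(p)=\rho_{\varphi_p(S)}\rho_S^{-1}$. By the theorem of~\cite{AKMRS}, two homologous, non-characteristic spheres with simply connected complements become smoothly isotopic after one sum with $\sss$. This applies to $S$ and $\varphi_p(S)$. Their complements are simply connected because they have square $-1$, and their class is not characteristic because $S\cdot b=1$ while $b\cdot b=0$. So the two reflections become isotopic as well.
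\end{proof}

\subsection{Spheres and tori}\label{S:spheres}
Fix $n\geq1$ and put $d=n+1$. Let $X$ be a closed simply connected $4$-manifold containing disjoint copies $C_1,\dots,C_d$ of $C$. Form $Z=X\cs dN$ by summing one copy of $N$ into each $C_i$, and let $R_i=C_i\cs N\subset Z$. We write $u_i,a_i,b_i,e_i,f_i$ for the copies of $u,a,b,e,f$ in $R_i$. For $i\leq n$ let $\alpha_i$ be the copy of $\alpha(1)$ in $R_i$, and let $\alpha_d$ be the copy of $\alpha(p)$ in $R_d$.

For each $i\leq n$, join $R_i$ to $R_{i+1}$ by a tube that misses the other regions. Since $R_{i+1}$ has a summand $\sss$, Proposition~\ref{P:alpha} gives a smooth isotopy $F_i$ with $F_i(0)=1$ and $F_i(1)=\alpha_i$, supported in the union of $R_i$, $R_{i+1}$ and the tube. For a homeomorphism $g$ that is the identity on $R_1\cup\dots\cup R_n$, set
\[
\beta(g)(t)=[F_1(t_1),[F_2(t_2),\dots,[F_n(t_n),g]\dots]],\qquad t\in[0,1]^n.
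\]
This is the identity if some $t_i=0$. It is also the identity if some $t_i=1$, because $\alpha_i$ is supported in $R_i$, where $F_{i+1},\dots,F_n$ and $g$ are the identity. So $\beta(g)$ is a based $n$-sphere, and we define
\[
\beta_p=\beta(\alpha_d)\in\pi_n(\diff_0(Z)).
\]

\begin{lemma}\label{L:trivial}
The sphere $\beta_p$ has a based contraction through homeomorphisms of $Z$. It has a based contraction through diffeomorphisms of $Z\cs\sss$, where the sum is formed in any ball outside the regions and tubes above.
\end{lemma}

\begin{proof}
In either setting, Proposition~\ref{P:alpha} gives an isotopy $g_s$ from $\alpha_d$ to $1$ that is the identity on $R_1\cup\dots\cup R_n$. In the second setting we first join the new summand to $R_d$ by a tube missing those regions. The contraction is $\beta(g_s)$.
\end{proof}

Now consider the product $\Phi(t)=F_1(t_1)\cdots F_n(t_n)$. Since $\alpha_i$ commutes with $F_{i+1},\dots,F_n$,
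\begin{equation}\label{E:Phi}
\Phi|_{t_i=1}=\Phi|_{t_i=0}\circ\alpha_i.
\end{equation}
Each $\alpha_i$ commutes with $\alpha_d$, so $\Theta(t)=[\Phi(t),\alpha_d]$ defines a map $\T^n\to\diff_0(Z)$.

\begin{lemma}\label{L:torus}
The sphere $\beta_p$ and the torus $\Theta$ represent the same class in $H_n(\diff_0(Z))$.
\end{lemma}

\begin{proof}
Let $G_i$ be the group of diffeomorphisms that are the identity on $R_1\cup\dots\cup R_{i-1}$. We show by downward induction that the sphere $B_i=[F_i,\dots,[F_n,\alpha_d]\dots]$ and the torus $\Theta_i=[F_i\cdots F_n,\alpha_d]$ are homologous in $G_i$. They are equal when $i=n$.

Let $i<n$ and $m=n-i$. As $\alpha_i$ commutes with $G_{i+1}$, the formula $\mu(t,g)=F_i(t)gF_i(t)^{-1}$ defines a map $S^1\times G_{i+1}\to G_i$. As $F_i$ commutes with $\alpha_d$, we have $\Theta_i=\mu\circ(1\times\Theta_{i+1})$. By induction this is homologous to $\mu\circ(1\times B_{i+1})$, which is the pointwise product $B_iB_{i+1}$ on $S^1\times S^m$. That product factors through the map $S^1\times S^m\to S^{m+1}\times S^m$ given by collapse and projection. This map takes the fundamental class to $[S^{m+1}\times\mathrm{pt}]$, so the product is homologous to $B_i$.
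\end{proof}

\section{Invariants of families}\label{S:inv}

\subsection{Diffeomorphisms}
We recall the usual Seiberg--Witten counts for families~\cite{R2,LL,K1}. Keep the notation of Section~\ref{S:spheres}, assume that $b^+(X)\geq2$, so that $b^+(Z)\geq d+2$, and fix a homology orientation. A \emph{datum} is a metric together with a self-dual perturbation $\eta$. The space $\Pi$ of data on $Z$ is contractible, and diffeomorphisms act on it by pushforward.

Let $c$ be a $\mathrm{spin}^c$ structure whose moduli space has formal dimension $-d$, and let $\Pi_c\subset\Pi$ be the open set of data admitting no solution for $c$. It is invariant under $\diff_0(Z)$, and it is connected because $d\geq2$. An $n$-cycle in $\Pi_c$ bounds a generic $d$-chain in $\Pi$. The signed count of solutions over that chain defines a homomorphism
\[
\lk_c\colon H_n(\Pi_c)\to\Z;
\]
it is independent of the chain because generic $(d+1)$-chains carry no reducibles. For $\gamma\in H_n(\diff_0(Z))$ put $\sw_c(\gamma)=\lk_c(\gamma\cdot h_0)$, where $h_0$ is any point of $\Pi_c$. By compactness, $\sw_c(\gamma)$ is non-zero for only finitely many $c$.

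Next let $g_1,\dots,g_d$ be commuting diffeomorphisms that preserve the homology orientation and a set $\calS$ of such classes $c$. They define a flat $Z$-bundle over $\T^d$. A family of data on this bundle is a map $h\colon[0,1]^d\to\Pi$ with
\begin{equation}\label{E:periodic}
h|_{t_i=1}=g_i^{-1}\cdot h|_{t_i=0}\qquad(1\leq i\leq d).
\end{equation}
Counting the solutions for generic $h$ and all $c\in\calS$ gives an integer $\sw_\calS(g_1,\dots,g_d)$, which is a cobordism invariant of the bundle. In particular it is additive under a factorization $g_i=g'g''$, provided that both factors preserve $\calS$ and the homology orientation and commute with the other $g_j$. The cobordism is the flat bundle over the product of $\T^{d-1}$ and a pair of pants.

\begin{lemma}\label{L:clutch}
$\sw_c(\beta_p)=\pm\sw_{\{c\}}(\alpha_1,\dots,\alpha_d)$, with a sign independent of $c$.
\end{lemma}

\begin{proof}
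Choose $h_0\in\Pi_c$, and note that $\alpha_dh_0\in\Pi_c$ too. Let $H\colon\T^n\times[0,1]\to\Pi$ be a generic homotopy from
\[
H(t,0)=\Theta(t)\alpha_dh_0=\Phi(t)\alpha_d\Phi(t)^{-1}h_0
\]
to the constant $h_0$. By Lemma~\ref{L:torus}, the count over $H$ is $\pm\sw_c(\beta_p)$. The family $h(t,s)=\Phi(t)^{-1}H(t,s)$ on $[0,1]^d$ has the same count, since $\Phi(t)\in\diff_0(Z)$. It satisfies \eqref{E:periodic} with $g_i=\alpha_i$. For $i\leq n$ this follows from \eqref{E:Phi}, and for $i=d$ from $h(t,0)=\alpha_d\Phi(t)^{-1}h_0=\alpha_dh(t,1)$.
\end{proof}

\subsection{Wall crossing}
The one gluing result for families that we use is the following, in which the datum on $X$ does not vary. It is due to Ruberman~\cite{R2} for $d=1$, and appears for general $d$ as \cite[Proposition 4.1]{K2}; see also~\cite{BK} for a detailed treatment of the analysis. The \emph{wall} of a $\mathrm{spin}^c$ structure is the set of data that admit a reducible solution.

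\begin{theorem}[Ruberman, Konno]\label{T:glue}
Let $X$ and $W$ be closed and simply connected, with $b^+(X)\geq2$ and $b^+(W)=d$. Let $c_X$ have formal dimension $0$, and let $c_W^2=\sigma(W)$. Take a generic family of data on $W$, parameterized by a $d$-disk and standard near the summing point, whose boundary misses the wall of $c_W$. Join it to a fixed generic datum on $X$ by a round, unperturbed neck. If the neck is long enough, then the signed count of solutions for $c_X+c_W$ over the disk is $\pm\sw(X,c_X)$ times the intersection number of the family with the wall.
\end{theorem}

\begin{lemma}\label{L:standard}
Let $X$ be any closed simply connected $4$-manifold with $b^+(X)\geq2$, and let $c_X$ have formal dimension $0$. On $X\cs dN$ put
\[
\calS(c_X)=\Big\{c_X+\sum_{i=1}^d(e_i+2m_ia_i)\ :\ m\in\Z^d\Big\}.
\]
Then $\sw_{\calS(c_X)}(f_1,\dots,f_d)=\pm\sw(X,c_X)$.
\end{lemma}

\begin{proof}
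Let $W=dN$, $c_W=\sum e_i$ and $c=c_X+c_W$. The class $c$ has formal dimension $-d$, and by \eqref{E:f} the group $\Z^d$ generated by the $f_i$ acts freely and transitively on $\calS(c_X)$. Choose generic data $h$ on $W$ that satisfy \eqref{E:periodic} for the $f_i$ and are standard near the summing point. Extend $h$ equivariantly to $\R^d$, and join it to a datum on $X$ as in the theorem. Solutions for $c+2\sum m_ia_i$ at $t$ correspond, with signs, to solutions for $c$ at $t+m$. So we must count the solutions for the single class $c$ over $\R^d$.

These lie over a bounded set that is independent of the length of the neck. Indeed, consider a solution for $c+2\sum m_ia_i$ over $[0,1]^d$, with curvature $\Omega$. The Weitzenb\"ock formula bounds $\|\Omega^+\|_{L^2}$ in terms of the $L^2$ norms of $\eta$ and of the negative part of the scalar curvature. The neck contributes to neither. All classes in $\calS(c_X)$ have the same square, so $\|\Omega\|_{L^2}$ is bounded as well. Pairing $\Omega$ with a fixed closed form dual to $b_i$, supported away from the neck, bounds $m_i$.

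We may thus apply Theorem~\ref{T:glue} to one large cube, and it remains to find the intersection number. A class on $W$ orthogonal to all the $a_j$ has non-positive square. Hence, for each metric, there is a unique basis $\omega_1,\dots,\omega_d$ of the self-dual harmonic forms with $\omega_i\cdot a_j=\delta_{ij}$. With $\eta$ suitably normalized, the wall is the regular zero set of the $\R^d$-valued function
\[
w=\Big(\omega_i\cdot c_W-\int_W\omega_i\wedge\eta\Big)_{i=1}^d.
\]
By \eqref{E:f}, we have $w(h(t+m))=w(h(t))+2m$ for $m\in\Z^d$. So $w\circ h$ stays within a bounded distance of $t\mapsto2t$, and it has degree one on any large cube centered at the origin.
\end{proof}

\subsection{Embeddings}
In this subsection $Y$ is connected. Fix a metric and an exact $2$-form $\nu$ on $Y$. A datum is \emph{cylindrical} on a collar of $Y$ if it consists there of the product metric and the self-dual part of $\nu$. Let $A$ be compact and simply connected with $\partial A=Y$. A datum on $A$ that is cylindrical near $Y$ extends to $\widehat A=A\cup([0,\infty)\times Y)$. We use three standard facts about solutions on $\widehat A$ and about the \emph{critical points}, that is, the solutions on $Y$; see~\cite{KM1,Fro,KM2}.

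\begin{itemize}
\item[(a)] Only finitely many $\mathrm{spin}^c$ structures on $Y$ have critical points. A finite-energy solution on $\widehat A$ can exist only if its $\mathrm{spin}^c$ structure restricts to one of these.
\item[(b)] If $b_1(Y)=0$ and $\nu$ is generic, then there are finitely many critical points, all non-degenerate, and each finite-energy solution converges exponentially to one of them. For each limit the equations modulo gauge are Fredholm. Varying $\eta$ in a ball in $A$ makes them transverse at irreducible solutions, and reducibles occur in codimension $b^+(A)$.
\item[(c)] Suppose that $A\subset Z$, and that data $h_i\to h$ on $Z$ are all cylindrical on a fixed bicollar of $Y$. Stretch this bicollar in $h_i$ to length $L_i\to\infty$. If each stretched datum has a solution for $c$, then $h|_A$ has a finite-energy solution on $\widehat A$ for $c|_A$.
\end{itemize}

By an \emph{even handlebody} we mean a $4$-ball with evenly framed $2$-handles attached. Every connected $Y$ bounds one, and the double of one is a connected sum of copies of $\sss$ \cite[Chapter 5]{GS}.

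\begin{lemma}\label{L:empty}
Given $Y$ and $D\geq0$, one can choose $\nu$, an even handlebody $A$ with boundary $Y$, and a class $c_A\in2H^2(A)$, so that generic families of data on $A$ of dimension at most $D$, cylindrical near $Y$, have no finite-energy solutions for $c_A$.
\end{lemma}

\begin{proof}
Start with any even handlebody $A$ bounded by $Y$. Suppose that $b_1(Y)>0$, and take $\nu=0$. The map $H^2(A)\to H^2(Y)$ is onto, so the even classes on $A$ have infinitely many different restrictions. By (a), one of them has no finite-energy solutions for any datum.

Suppose that $b_1(Y)=0$, and take $\nu$ as in (b). Sum $A$ with $D+1$ copies of $\sss$, so that generic families of dimension at most $D$ have no reducibles. Let $c_A=2\lambda(a-b)$, supported in one of these summands, where $\lambda\in\Z$. The $\mathrm{spin}^c$ structure on $Y$ does not depend on $\lambda$. By excision, the index for each limit differs from its value at $\lambda=0$ by $c_A^2/4=-2\lambda^2$. For large $\lambda$ these finitely many indices are all less than $-D$, and the Sard--Smale theorem excludes irreducibles.
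\end{proof}

\begin{proposition}\label{P:descend}
Take $(A,c_A)$ as in Lemma~\ref{L:empty}, with $D\geq n+1$. Suppose that $A\subset Z$, with boundary inclusion $\iota\colon Y\to Z$. If $c$ has formal dimension $-d$ and $c|_A=c_A$, then there is a homomorphism $I_c\colon H_n(\emb(Y,Z))\to\Z$ such that
\[
I_c(\gamma\cdot\iota)=\sw_c(\gamma)\qquad\text{for all }\gamma\in H_n(\diff_0(Z)).
\]
\end{proposition}

\begin{proof}
We define $I_c$ on the component $\calE$ of $\iota$, and let it vanish on the other components. Let $\calD$ be the space of triples consisting of an embedding in $\calE$, an oriented bicollar $[-1,1]\times Y\to Z$ extending it, and a datum that is cylindrical on this bicollar. The choices of bicollar and datum are contractible, so $\calD\to\calE$ is a weak equivalence. By isotopy extension, the negative side of any such bicollar is a copy of $A$ on which $c$ restricts to $c_A$. Let $\calD^\circ\subset\calD$ be the subset where this side, with a cylindrical end attached, has no finite-energy solution.

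Consider a map of a disk of dimension at most $n+1$ into $\calD$, with boundary in $\calD^\circ$. By isotopy extension, we can view it as a family of data for one fixed bicollar of $\iota$. Lemma~\ref{L:empty} then lets us perturb it, rel boundary, into $\calD^\circ$. So the pair $(\calD,\calD^\circ)$ is $(n+1)$-connected, and $H_n(\calD^\circ)\cong H_n(\calE)$.

For $L\geq0$ let $\sigma_L\colon\calD\to\Pi$ stretch the bicollar. Explicitly, it replaces $dt^2$ by $(1+L\chi(t))^2dt^2$ for a fixed bump function $\chi$, and uses the new self-dual part of $\nu$ there. By (c), any compact subset of $\calD^\circ$ is sent into $\Pi_c$ by $\sigma_L$ for all large $L$. (To apply (c) to a convergent sequence, make its bicollars equal using diffeomorphisms that converge to the identity.) Applying this to cycles and to homologies between them gives a homomorphism $H_n(\calD^\circ)\to H_n(\Pi_c)$. Let $I_c$ be its composition with $\lk_c$.

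Finally, choose $x\in\calD^\circ$ over $\iota$. The group $\diff_0(Z)$ preserves $\calD^\circ$ and commutes with $\sigma_L$. Hence $\gamma\cdot x$ lifts $\gamma\cdot\iota$, and for large $L$ we get $I_c(\gamma\cdot\iota)=\lk_c(\gamma\cdot\sigma_Lx)=\sw_c(\gamma)$.
\end{proof}

\section{Choosing the manifolds}\label{S:choices}

We now take $X$ to be an elliptic surface $E(m)$, $m\geq2$, blown up any number of times. The $K3$ surface contains a copy of $C$ disjoint from a fiber~\cite{GM}. Writing $E(m)$ as a fiber sum, we find $\lfloor m/2\rfloor$ disjoint copies of $C$ in $X$ that miss a fiber and the exceptional spheres. The basic classes of $X$ are combinations of the fiber and the exceptional classes, so they vanish on these nuclei. The canonical class $K$ has formal dimension $0$, and $\sw(X,K)=\pm1$; see~\cite{GS}. Since $E(m)\cs\cptwo$ is a connected sum of copies of $\cptwo$ and $\cptwobar$~\cite{Moi}, so is $Z=X\cs dN$.

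Assume that $\lfloor m/2\rfloor\geq d$, and use $d$ of the nuclei as $C_1,\dots,C_d$. We call the others \emph{spare}. Let $X(p_1,\dots,p_d)$ be obtained from $X$ by replacing each $C_i$ with $C(p_i)$. The log transform formula~\cite[\S8]{FS} says that this multiplies the Seiberg--Witten series by $\prod_i\sum_{|q|\leq p_i}\exp(2qu_i)$. Therefore
\begin{equation}\label{E:log}
\sw\Big(X(p_1,\dots,p_d),\,K+\sum_i2q_iu_i\Big)=
\begin{cases}\pm1&\text{if $|q_i|\leq p_i$ for all $i$,}\\0&\text{otherwise.}\end{cases}
\end{equation}
For $q\geq1$ set
\[
K_q=K+2u_1+\dots+2u_n+2qu_d,\qquad\calS_q=\calS(K_q).
\]
As $K_q^2=K^2$, the class $K_q$ has formal dimension $0$.

\begin{proposition}\label{P:compute}
The sum $\sum_{c\in\calS_q}\sw_c(\beta_p)$ equals $\pm1$ if $q\leq p$, and $0$ if $q>p$.
\end{proposition}

\begin{proof}
By Lemma~\ref{L:clutch} the sum is $\pm\sw_{\calS_q}(\alpha_1,\dots,\alpha_d)$. Write $\alpha_i=f_i'f_i^{-1}$, where $f_i'$ is the conjugate of $f$ appearing in Proposition~\ref{P:alpha}. Both $f_i$ and $f_i'$ are supported in $R_i$. They act in the same way on homology, and they preserve $\calS_q$ and the homology orientation. Additivity therefore expands the invariant as a signed sum of $2^d$ terms $\sw_{\calS_q}(g_1,\dots,g_d)$, with each $g_i\in\{f_i,f_i'\}$.

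Given such a term, put $p_i=0$ if $g_i=f_i$. If $g_i=f_i'$, put $p_i=1$ for $i\leq n$ and $p_i=p$ for $i=d$. The maps $\varphi_{p_i}$, with $\varphi_0=1$, assemble into a diffeomorphism $X(p_1,\dots,p_d)\cs dN\to Z$. It carries $(f_1,\dots,f_d)$ to $(g_1,\dots,g_d)$, and $\calS(K_q)$ to $\calS_q$. By Lemma~\ref{L:standard} the term is $\pm\sw(X(p_1,\dots,p_d),K_q)$, which vanishes by \eqref{E:log} if some $p_i=0$. The one remaining term is $\pm\sw(X(1,\dots,1,p),K_q)$, and \eqref{E:log} gives its value.
\end{proof}

It remains to put $Y$ in a position where Proposition~\ref{P:descend} applies.

\begin{lemma}\label{L:position}
Let $Q$ be the connected sum of $l$ copies of $\sss$, and let $c_Q\in2H^2(Q)$. If $X$ has at least $l$ spare nuclei, then the punctured $Q$ embeds in $Z$, preserving orientation, so that every class in $\bigcup_q\calS_q$ restricts to $c_Q$.
\end{lemma}

\begin{proof}
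Let $\theta_0$ be an isometry from $H_2(Q)$ onto the homology of $l$ spare nuclei. Choose $v\in H_2(C_1)$ with $v\cdot v=0$ and $v\cdot u_1=1$. Then
\[
\theta(x)=\theta_0(x)+\tfrac12\langle c_Q,x\rangle\,v
\]
is an isometric embedding $H_2(Q)\to H_2(Z)$. Every $c\in\calS_q$ vanishes on the spare nuclei and satisfies $c\cdot v=2$, so $\theta^*c=c_Q$.

The orthogonal complement of the image of $\theta$ is unimodular. It contains $a_1,b_1,e_1$, so it is odd and indefinite. It is thus the form of a connected sum $Z'$ of copies of $\cptwo$ and $\cptwobar$, and $\theta$ extends to an isometry $H_2(Q\cs Z')\to H_2(Z)$. Both $Q\cs Z'$ and $Z$ are sums of copies of $\cptwo$ and $\cptwobar$, so they are diffeomorphic. They are stabilizations of indefinite manifolds, so by Wall~\cite[Theorem 2]{Wall} a diffeomorphism can be chosen to induce this isometry.
\end{proof}

\section{Proof of Theorem~\ref{T:B}}

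Let $Y_0$ be a component of $Y$, and apply Lemma~\ref{L:empty} to $Y_0$ with $D=k+2$ to get $(A,c_A)$. Let $Q$ be the double of $A$, and let $c_Q$ be the pullback of $c_A$ under the folding map. For each further component of $Y$, sum $Q$ (away from $A$) with the double of an even handlebody bounded by that component, and extend $c_Q$ by zero. Now $Q$ is a sum of $l$ copies of $\sss$ for some $l$, and the punctured $Q$ contains $A$ and $Y$. Put $m=2(k+2+l)$ and
\[
Z=(2m+k+1)\,\cptwo\cs(10m+8k+3)\,\cptwobar.
\]

Given $j=k-2s$ with $0\leq j\leq k$, put $n=j+1$, $d=j+2$ and
\[
X=E(m+s)\cs6(k-s)\,\cptwobar.
\]
Then $X\cs dN$ has the same $b^+$ and $b^-$ as $Z$, so by Section~\ref{S:choices} it is diffeomorphic to $Z$. Moreover $X$ contains at least $d+l$ nuclei of the kind described there. Embed the punctured $Q$ in $Z$ by Lemma~\ref{L:position}, let $\iota$ be the resulting embedding of $Y$, and define
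\[
J_p^{j+1}=\beta_p\cdot\iota\in\pi_n(\emb(Y,Z),\iota).
\]

Choose a ball that misses $\iota(Y)$ and the regions and tubes of Section~\ref{S:spheres}. It misses every member of every $J_p^{j+1}$, and we stabilize there. Applying the contractions of Lemma~\ref{L:trivial} to $\iota$ proves (1) and (2).

For (3), fix $r$. For each $c\in\calS_q$, restriction to $Y_0$ followed by the homomorphism of Proposition~\ref{P:descend} gives $I_c\colon H_n(\emb(Y,Z))\to\Z$ with $I_c(J_p^{j+1})=\sw_c(\beta_p)$. Let $I_q$ be the sum of the $I_c$ over the finitely many $c\in\calS_q$ for which $\sw_c(\beta_p)\neq0$ for some $p\leq r$. By Proposition~\ref{P:compute}, the matrix
\[
\big(I_q(J_p^{j+1})\big)_{1\leq p,q\leq r}
\]
is triangular with diagonal entries $\pm1$. So $(I_1,\dots,I_r)$ maps the span of $J_1^{j+1},\dots,J_r^{j+1}$ isomorphically onto $\Z^r$. This span is therefore a direct summand of $H_n(\emb(Y,Z))$, and of every subgroup that contains it. By (1), the kernel in the statement is such a subgroup.\hfill\qedsymbol

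\end{document}
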